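\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\norm}{norm}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\rot}{rot}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\bx}{\mathbf x}
\newcommand{\bt}{\mathbf t}
\newcommand{\bb}{\mathbf b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ot}{\otimes}

\title[Power operations on Hochschild cohomology]{Power operations on the
Hochschild cohomology ring of a group algebra}
\author{Claude}
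\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the restricted $p$-th power on the Hochschild cohomology ring of a
finite group algebra, and Cohen's companion operation, in terms of the additive
decomposition, for every group and every prime. The formulas are derived from
a general one, which covers all operations built from products, substitutions
and cyclic rotations of cochains and contains the known descriptions of the cup
product and the Batalin-Vilkovisky operator.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$ and a field $k$, a class $\alpha\in HH^n(kG)$ amounts to
a conjugation invariant family of classes $\alpha_x\in H^n(C_G(x),k)$, $x\in G$.
This is the additive decomposition
$$HH^*(kG)\simeq\bigoplus_{x}H^*(C_G(x),k),$$
with one summand for each conjugacy class. One would like to compute every
operation on $HH^*(kG)$ from the components $\alpha_x$.

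For the cup product this was achieved by Siegel and Witherspoon \cite{SW}, after
the abelian case had been settled in \cite{Holm,CS}. Liu and Zhou \cite{LZ}
determined the whole Batalin-Vilkovisky (BV) structure. They gave cochain
formulas for the product and for the operator $\Delta$, hence for the bracket,
and showed that $H^*(G,k)$ is a BV subalgebra. Benson, Kessar and Linckelmann
\cite{BKL} then described $\Delta$ without cochains. The formulas were extended
to Tate-Hochschild cohomology in \cite{LWZ}, and the $A_\infty$-structure was
treated in \cite{Bian}.

In characteristic $p$ the BV structure is only part of what the cochain
operations provide. There is also the restricted power
$$\xi:HH^n(kG)\longrightarrow HH^{p(n-1)+1}(kG)\qquad(n\text{ odd, or }p=2),$$
and for odd $p$ an operation $\zeta$ with values one degree higher. With the
product and the bracket, these generate all operations coming from the homology
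of the little discs operad \cite{Cohen,Tour}. In degree one, $\xi$ is the $p$-th
power of a derivation. For $p=n=2$ it is the first obstruction to extending an
infinitesimal deformation. In general it cannot be recovered from the BV
structure (see \cite[Section 3]{BKL}), and we know of no earlier description of
$\xi$ or $\zeta$ by means of the additive decomposition. The purpose of this
paper is to give one.

Write $z\in G$ as $z=ys^p$, where $y,s\in\langle z\rangle$, $y$ is a $p$-element
and $s$ is $p$-regular. Put $C=C_G(z)$ and $L=C_G(y)$, and let
$\alpha^L\in HH^n(kL)$ be obtained by restricting the components of $\alpha$.
Our main result, Theorem~\ref{main}, reads
\begin{equation}\label{intro}
\xi(\alpha)_z=\sum_{w^p=y}\cores_{C\cap C_G(w)}^{C}\cP\res\alpha_{ws}
+\bigl((\alpha^L\Delta)^{p-1}(\alpha^Ly^{-1})\bigr)_{s^p}+R_z(\alpha)/c .
\end{equation}
Here $w$ is taken up to conjugacy under $C$, and $\cP$ is the Steenrod operation
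$P^{(n-1)/2}$, or $Sq^{n-1}$ if $p=2$. The class $R_z(\alpha)$ is an explicit sum
of transfers over orbits of the braid group $B_p$, and $c$ generates the
one-dimensional top homology of $B_p$ with sign coefficients. The last term is
absent when $y$ is central or $y^p=1$. In particular, when the Sylow
$p$-subgroups have exponent $p$, all of $\xi$ is given by Steenrod operations,
restrictions, transfers and the BV structures of centralizers. In general the
last term cannot be omitted, at any prime. For $p=2$ we give a second formula,
valid for all $z$, in which Evens norms replace the braid group. For odd $p$ we
do not eliminate the braid group from that term.

The difficulty is that the cochain formula for $\xi$ substitutes cochains into
one another, and so mixes the summands of the decomposition. We handle this by
writing each substitution as a tuple of words in a free group. These tuples span
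a free resolution for the braid group, and uniqueness of comparison maps then
yields a formula for every operation (Theorem~\ref{general}). Operations defined
by transfer from such tuples are those of the string topology of classifying
spaces \cite{CM,HL}, and Lahtinen \cite{Lah} computes some of them by a
decomposition into orbits. Schweigert and Woike \cite{ScW} use braidings to
construct little discs structures on Hochschild cochains of tensor categories.
We give a direct comparison with the classical cochain formulas. To reach
\eqref{intro} we rotate $p$ points around a cylinder, a device familiar from
quantum Steenrod operations and Cartier formulas \cite{Rez,Seidel}.

\medskip
The plan is as follows. Sections 2 and 3 collect what we need on Hochschild
cochains and on braid groups. Section 4 defines a total power operation and
writes it as a sum of transfers. In Section 5 we show that it computes all the
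operations, over any commutative ring. Formula \eqref{intro} is proved in
Section 6, and the second formula for $p=2$ in Section 7. In the last section we
compute $\xi$ for $\F_3S_3$ and show that the last term of \eqref{intro} can be
nonzero.

\section{Reminder on Hochschild cohomology}

Up to the end of Section 5, $k$ is a commutative ring. The group $G$ is finite,
and $H^*(K)$ means $H^*(K,k)$. The cup product, written as juxtaposition, the
product $\circ$, the bracket and $\Delta$ are those of \cite[Section 3]{LZ}. Thus
$$\langle\Delta\varphi(g_1,\dots,g_{n-1}),g_n\rangle=\sum_{i=1}^n(-1)^{i(n-1)}
\langle\varphi(g_i,\dots,g_n,g_1,\dots,g_{i-1}),1\rangle,$$
where $\langle a,b\rangle$ is the coefficient of $1$ in $ab$. The BV identity
says that $[\alpha,\alpha']$ equals
$\Delta(\alpha\alpha')-\Delta(\alpha)\alpha'-(-1)^{\deg\alpha}\alpha\Delta(\alpha')$
up to sign.

A \emph{crossed $G$-set} is a $G$-set in which each element $v$ has a
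\emph{label} $|v|\in G$, with $|gv|=g|v|g^{-1}$. Products carry the diagonal
action and the product of the labels. The \emph{twist} $\theta(v)=|v|v$ commutes
with all morphisms. Crossed $kG$-modules are the linear analogues.

Let $V$ be the simplicial crossed $G$-set with $m$-simplices
$(x;b_0,\dots,b_m)\in G\times G^{m+1}$. The label is $x$, the faces and
degeneracies omit and repeat the $b_i$, and $G$ acts on the $b_i$ by left
multiplication. Let $E$ be its normalized chain complex. The summand $E_x$ with
label $x$ is a free resolution of $k$ over $C_G(x)$. The equation
\begin{equation}\label{homog}
\varphi(b_0^{-1}b_1,\dots,b_{m-1}^{-1}b_m)
=\sum_{x\in G}f(x;b_0,\dots,b_m)\,b_0^{-1}xb_m
\end{equation}
identifies Hochschild cochains $\varphi$ with $G$-invariant functions $f$ on $V$,
compatibly with cofaces and codegeneracies. If $f$ represents $\alpha$, then
$f|_{E_x}$ represents $\alpha_x$. This is the additive decomposition in the form
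of \cite[Theorem 6.3]{LZ}. We write $i_x:H^*(C_G(x))\to HH^*(kG)$ for the
inclusion. Cyclic permutation of the entries of
$\langle\varphi(g_1,\dots,g_m),g_{m+1}\rangle$ corresponds to composing $f$ with
\begin{equation}\label{rot}
\rot(x;b_0,\dots,b_m)=(x;b_1,\dots,b_m,x^{-1}b_0),\qquad \rot^{m+1}=\theta^{-1}.
\end{equation}

We next recall the complex of operations; see \cite{BB,BBM}. An
\emph{expression} is a formula made from variables $g_1,\dots,g_n$ and function
symbols $\varphi_1,\dots,\varphi_r$ by associative unital multiplication and
substitution. The variables occur once each, in this order, and $\varphi_j$
occurs once, with any number $m_j\ge0$ of arguments. An example is
$g_1\varphi_2(g_2\varphi_1(g_3,1),g_4)$. Expressions form an $r$-fold simplicial
set. The faces in direction $j$ replace $\varphi_j(u_1,\dots,u_m)$ by
$$u_1\varphi_j(u_2,\dots,u_m),\qquad \varphi_j(\dots,u_iu_{i+1},\dots),\qquad
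\varphi_j(u_1,\dots,u_{m-1})u_m,$$
and the degeneracies insert an argument $1$. They are also cosimplicial in $n$,
the cofaces being the terms of the Hochschild differential. In a \emph{cyclic
expression} each symbol may in addition be rotated. That is, cyclic expressions
form the free $r$-fold cyclic set on the expressions.

For a cosimplicial chain complex $Q^\bullet$, let $\Tot Q^\bullet$ be the complex
with $\prod_nQ^n_{n+d}$ in degree $d$ and differential
$(\omega_n)\mapsto(\partial\omega_n-(-1)^d\delta\omega_{n-1})$. Applied to the
normalized chains on expressions, and on cyclic expressions, this gives
complexes $\cT(r)$ and $\cT^{\mathrm{cyc}}(r)$ with an action of the symmetric
group $\Sigma_r$. They act on normalized Hochschild cochains, with values in the
unnormalized complex. Products, braces and their composites lie in $\cT(r)$,
compatibly with the differentials \cite{BBM}, and $\Delta$ is a $1$-cycle of
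$\cT^{\mathrm{cyc}}(1)$.

Fix classes $\alpha_j\in HH^{n_j}(kG)$, $1\le j\le r$, and a Young subgroup
$\Sigma\le\Sigma_r$ with $\alpha_{\pi(j)}=\alpha_j$ for $\pi\in\Sigma$. Choose
normalized cocycles $f_j$ with the same symmetry. Let $\chi(\pi)$ be the sign of
the permutation that $\pi$ induces on the indices with $n_j$ odd. A $d$-cycle
$\omega$ of $\cT(r)\ot_\Sigma k_\chi$ or of
$\cT^{\mathrm{cyc}}(r)\ot_\Sigma k_\chi$ then gives a class
$$\omega(\alpha_1,\dots,\alpha_r)\in HH^{n_1+\dots+n_r-d}(kG).$$
We use the Koszul sign rule for tensor products and Hom complexes. Passing to it
from the conventions of \cite{LZ} changes an operation by a sign that depends
only on the degrees. In the formula for $\xi$ these signs will be fixed by an
example.

Suppose that $pk=0$, and that $\alpha$ is represented by $\varphi$ and has odd
degree if $p$ is odd. Put $\varphi^{[1]}=\varphi$ and
$\varphi^{[i+1]}=\varphi^{[i]}\circ\varphi$. Then
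$$\xi(\alpha)=\bigl[\varphi^{[p]}\bigr],\qquad
\zeta(\alpha)=\Bigl[\sum_{i=1}^{p-1}\frac{(-1)^i}{i}\varphi^{[i]}\varphi^{[p-i]}\Bigr]
\quad(p\text{ odd}).$$
By Tourtchine \cite[Sections 3 and 7]{Tour}, $\xi$ is given by a $(p-1)$-cycle of
$\cT(p)\ot_{\Sigma_p}(\F_p)_\sgn$, the cycle giving $\zeta$ is its Bockstein, and
\begin{equation}\label{ad}
[\xi(\alpha),-]=[\alpha,-]^p.
\end{equation}

\section{Reminder on braid groups}

Let $RB_r=\Z^r\rtimes B_r$ be the ribbon braid group, with generators $\sigma_i$
of $B_r$ and $\theta_j$ of $\Z^r$. It is torsion free; we refer to \cite{KT} for
the basic facts on braids. For a crossed set $Y$ over any group, $RB_r$ acts on
$Y^r$. The element $\theta_j$ twists the $j$-th entry, and
$$\sigma_i(\dots,v_i,v_{i+1},\dots)=(\dots,|v_i|v_{i+1},v_i,\dots).$$
This action is natural in $Y$ and in the group, commutes with the diagonal action
and preserves the product of the labels. If $Y$ is the free group on
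$\bt=(t_1,\dots,t_r)$ under conjugation, then each $\gamma\bt$ is a basis. By
Artin's theorem no nontrivial element of $B_r$ fixes $\bt$.

Let $T_i\in RB_r$ be the full twist of the last $i$ strands multiplied by
$\theta_{r-i+1}\cdots\theta_r$. The $T_i$ commute, and $T_i$ acts on
$Y^{r-i}\times Y^i$ by the twist of the crossed set $Y^i$.

For a prime $p$, let $A\le B_{p+1}$ be the inverse image of
$\Sigma_p\le\Sigma_{p+1}$. This is the annular braid group. It contains $B_p$ and
the element
$$\rho=\sigma_1\cdots\sigma_{p-1}\sigma_p^2,$$
whose $p$-th power is the central full twist. Each of the first $p$ strands of
$\gamma\in A$ has a winding number around the last strand. Their sum is a
homomorphism $\ell:A\to\Z$ with $\ell(\rho)=1$. Twisting each of these strands as
many times as it winds gives a homomorphism $\jmath:A\to RB_{p+1}$. It is the
identity on $B_p$, it sends $\rho$ to $\rho\theta_p$, and it sends the full twist
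of the last $i$ strands to $T_i\theta_{p+1}^{-1}$.

\begin{Lem}\label{homology}
Take homology with coefficients in the sign representation over $\F_p$, and put
$\bar A=A/\langle\rho^p\rangle$. Then $\dim H_{p-1}(B_p)=1$,
$\dim H_{p-1}(A)=2$, and $H_{p-1}(A)\to H_{p-1}(\bar A)$ is onto.
\end{Lem}

\begin{proof}
For $p=2$ this holds because $B_2=\Z$ and $A$ has abelianization $\Z^2$. Let $p$
be odd. For a graded vector space $U$, Cohen \cite{Cohen} showed that
$\bigoplus_rH_*(B_r,U^{\ot r})$ is a free graded commutative algebra. Its
generators are the elements $l$ of a basis of the free Lie algebra on $U$ with
bracket of degree one, together with $\xi^il$ and $\zeta\xi^{i-1}l$ for $i\ge1$
and $l$ of odd degree.

Let $U$ have basis $a,b$ with $a$ odd and $b$ even, so that $a^2=[a,a]=0$. The
part of weight $p$ in $a$ and weight $0$ in $b$ is $H_*(B_p)$, with basis
$\zeta a,\xi a$ in homological degrees $p-2,p-1$. By Shapiro's lemma the part of
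weight $p$ in $a$ and weight $1$ in $b$ is $H_*(A)$. It has the basis
$$(\zeta a)b,\qquad(\xi a)b,\qquad a\cdot[a,-]^{p-1}(b),\qquad[a,-]^p(b)$$
in homological degrees $p-2,p-1,p-1,p$. The Gysin sequence contains
$H_j(A)\to H_j(\bar A)\to H_{j-2}(\bar A)$. By induction $H_j(\bar A)=0$ for
$j<p-2$, and the case $j=p-1$ gives the surjectivity.
\end{proof}

\section{The total power operation}

Keep $\alpha_j,f_j,\Sigma,\chi$ as in Section 2. The map
$f=f_1\ot\dots\ot f_r:E^{\ot r}\to k_\chi$ is linear over $G\wr\Sigma$. For
$\bx\in G^r$, the complex $E_\bx=E_{x_1}\ot\dots\ot E_{x_r}$ is a resolution of
$k$ over the stabilizer of $\bx$ in $G\wr\Sigma$. So $f$ defines a cohomology
class $\nu_\bx$ of this stabilizer with coefficients in $k_\chi$. The stabilizer
is conjugate to a product of groups $C_G(x)\wr\Sigma_l$, and $\nu_\bx$ is the
cross product of Evens' wreath product classes of the components $(\alpha_j)_x$.
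In particular it depends only on these components; see \cite{Evens}.

For $z\in G$ let $X_z=\{\bx\in G^r\mid x_1\cdots x_r=z\}$. Let $V^r_z$ be the set
of $r$-tuples of simplices of $V$ whose tuple of labels lies in $X_z$, and put
$E^{\ot r}_z=\bigoplus_{\bx\in X_z}E_\bx$. Let $\Lambda$ be a group with a
homomorphism to $\Sigma$. We call an action of $\Lambda$ on $V^r_z$
\emph{monomial} if each $\lambda\in\Lambda$ acts on the tuples with given labels
$\bx$ as some element of $G\wr\Sigma$ lying over the image of $\lambda$. Then
$\Lambda$ acts on $X_z$, the stabilizer $\Lambda_\bx$ maps to the stabilizer of
$\bx$ in $G\wr\Sigma$, and we denote the pullback of $\nu_\bx$ by $\nu_\bx$ again.

\begin{Def}
Given a monomial action, choose a projective resolution $Q$ of $k$ over $\Lambda$
and a $\Lambda$-linear chain map $\Psi:Q\to E_z^{\ot r}$ lifting
$1\mapsto\sum_{\bx\in X_z}\bx$. The \emph{total power} is the class
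$$N_z=[f\Psi]\in H^{n_1+\dots+n_r}(\Lambda,k_\chi).$$
\end{Def}

As $E^{\ot r}_z$ is a resolution of $kX_z$, the map $\Psi$ exists and is unique
up to homotopy. Hence $N_z$ is compatible with pulling back the action along a
homomorphism of groups.

\begin{Lem}\label{orbits}
We have
$$N_z=\sum_{\bx\in\Lambda\backslash X_z}\cores_{\Lambda_\bx}^{\Lambda}\nu_\bx.$$
If $pk=0$ and some central element of order $p$ of $\Lambda$ moves $\bx$, then the
term of $\bx$ is zero.
\end{Lem}

\begin{proof}
Choose $\Lambda_\bx$-linear chain maps $\Psi_\bx:Q\to E_\bx$ lifting the identity
of $k$, and take
$\Psi=\sum_\bx\sum_{\lambda\in\Lambda/\Lambda_\bx}\lambda\Psi_\bx\lambda^{-1}$.
This gives the formula. If $\lambda$ is central of order $p$ and moves $\bx$, the
transfer factors through $\Lambda_\bx\times\langle\lambda\rangle$. Restriction
from this group to $\Lambda_\bx$ is onto, and $\cores\res=p=0$.
\end{proof}

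\section{How to realize an operation on the summands}

Let $\Gamma$ be the inverse image of $\Sigma$ in $B_r$ when we deal with
$\cT(r)$, and in $RB_r$ when we deal with $\cT^{\mathrm{cyc}}(r)$. The group
$\Gamma\times C_G(z)$ acts monomially on $V^r_z$. We shall attach a homology
class of $\Gamma$ to each operation.

Let $F$ be the free group on $\bt=(t_1,\dots,t_r)$, and consider the free $F$-set
on letters $a_0,\dots,a_n$. The simplices $(x;q_0,\dots,q_m)$, with $x\in F$ and
the $q_i$ in this $F$-set, form a crossed $F$-set. Automorphisms of $F$ act on
it, fixing the letters. Let $W^n$ be the $r$-fold simplicial set of $r$-tuples of
such simplices with labels $\bt$, and let $Q^n$ be its normalized total chain
complex. Both are cosimplicial in $n$ through the letters. For $\gamma\in RB_r$
let $\phi_\gamma$ be the automorphism of $F$ with $\phi_\gamma(\gamma\bt)=\bt$.
Since automorphisms of $F$ commute with the action of $RB_r$ on tuples,
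$$\gamma*v=\phi_\gamma(\gamma v)$$
defines an action of $RB_r$ on $W^n$.

\begin{Lem}\label{free}
$Q^n$ is a free resolution of $k$ over $RB_r$.
\end{Lem}

\begin{proof}
It is a tensor product of chain complexes of contractible simplicial sets, so it
resolves $k$. As $RB_r$ is torsion free, it suffices to show that a pure ribbon
braid $\gamma$ fixing a vertex $((t_j;h_ja_{i_j}))_j$ is trivial. The element
$h^{-1}xh$ attached to a vertex $(x;ha_i)$ is unchanged by the action of $F$.
Hence $\phi_\gamma$ fixes all $h_j^{-1}t_jh_j$. These elements generate the
abelianization of $F$, and so every nilpotent quotient. Since $F$ is residually
nilpotent, $\phi_\gamma=1$. By Artin's theorem $\gamma=\prod\theta_j^{l_j}$, and
$t_j^{l_j}h_j=h_j$ gives $l_j=0$.
\end{proof}

For $v\in W^n$, $\bx\in G^r$ and $\bb\in G^{n+1}$, let $v(\bx,\bb)$ be the tuple
of simplices of $V$ obtained by substituting $x_j$ for $t_j$ and $b_i$ for $a_i$.
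Applying $\phi_\gamma$ and then substituting $\gamma\bx$ is the same as
substituting $\bx$, since both homomorphisms send $\gamma\bt$ to $\gamma\bx$.
Therefore
\begin{equation}\label{equiv}
(\gamma*v)(\gamma\bx,\bb)=\gamma\,v(\bx,\bb),\qquad
v(g\bx g^{-1},g\bb)=g\,v(\bx,\bb).
\end{equation}
It follows that
\begin{equation}\label{ev}
\mathrm{ev}(v)(z;\bb)=\sum_{\bx\in X_z}f(v(\bx,\bb))
\end{equation}
defines a chain map from $\Tot(Q^\bullet\ot_\Gamma k_\chi)$ to the unnormalized
Hochschild complex.

\begin{Lem}\label{words}
There is a chain map $\cT(r)\ot_\Sigma k_\chi\to\Tot(Q^\bullet\ot_\Gamma k_\chi)$,
defined over $\Z$ and independent of $G$, whose composite with $\mathrm{ev}$ is
evaluation on $f_1,\dots,f_r$. The same holds for $\cT^{\mathrm{cyc}}(r)$.
\end{Lem}

\begin{proof}
Let $u$ be an expression. Give its symbols the \emph{places} $r,r-1,\dots,1$ in
the order in which their closing brackets occur. Read $u$ from left to right,
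keeping track of a \emph{position}, initially $a_0$. The variable $g_i$ changes
the position $ha_{i-1}$ to $ha_i$. The closing bracket of the symbol in place $l$
multiplies the position on the left by $t_l$. For that symbol put
$v_l=(t_l;q_0,\dots,q_m)$, where $q_0$ is the position at its opening bracket and
$q_i$ is the position after its $i$-th argument. This gives
$v=(v_1,\dots,v_r)\in W^n$.

Evaluate $u$ at $g_i=b_{i-1}^{-1}b_i$, expand each symbol by \eqref{homog}, and
call $x_l$ the summation variable of the symbol in place $l$. By induction, a
subexpression read from position $q$ to position $q'$ contributes the group
element $q^{-1}q'$, with $\bx,\bb$ substituted. So the value of $u$ is
$$\sum_{\bx\in G^r}\ \prod_{l=1}^rf_{j_l}\bigl(v_l(\bx,\bb)\bigr)\
b_0^{-1}x_1\cdots x_rb_n,$$
where $\varphi_{j_l}$ is the symbol in place $l$. Apply to $v$ a braid that moves
each entry $l$ to entry $j_l$. The result $v(u)$ is well defined modulo pure
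braids and is $\Sigma_r$-equivariant in $u$. By \eqref{equiv}, its image under
\eqref{ev} is the value of $u$.

It is immediate from the reading rule that $u\mapsto v(u)$ commutes with the
cosimplicial operators, the degeneracies, and all faces except the last face of a
symbol, since none of these changes the order of the closing brackets. Consider
the last face $d$ of the symbol in place $l$. The symbols in its last argument
occupy the places $l+1,\dots,l+e$ for some $e\ge0$. Put
$\gamma=\sigma_{l+e-1}\cdots\sigma_l$. Then
\begin{align*}
\gamma(dv)&=(\dots,t_lv_{l+1},\dots,t_lv_{l+e},dv_l,\dots),\\
\gamma\bt&=(\dots,t_lt_{l+1}t_l^{-1},\dots,t_lt_{l+e}t_l^{-1},t_l,\dots).
\end{align*}
Read $du$ using the basis $\gamma\bt$ in place of $\bt$. The positions within the
former last argument are multiplied by $t_l$, and the other recorded positions
are unchanged. So this reading gives $\gamma(dv)$, and the reading with $\bt$
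gives $\gamma*dv$. Thus the last faces are respected as well.

Finally, formula \eqref{rot} defines a rotation in each direction of $W^n$. It
commutes with pure ribbon braids, and $\rot^{m+1}=\theta_j^{-1}$ in direction
$j$. So the quotient of $W^n$ by the pure ribbon braids is an $r$-fold cyclic
set, and $u\mapsto v(u)$ extends uniquely to cyclic expressions. By \eqref{rot}
the extension is compatible with evaluation.
\end{proof}

Let $\omega$ be a $d$-cycle as in Section 2. Its component without variables maps
to a cycle of $Q^0\ot_\Gamma k_\chi$. By Lemma~\ref{free} this defines a class
$$c_\omega\in H_d(\Gamma,k_\chi),$$
which does not depend on $G$. We write
$-/c:H^l(\Gamma\times C,k_\chi)\to H^{l-d}(C)$ for the slant product with
$c\in H_d(\Gamma,k_\chi)$, that is, for evaluation of cocycles on $c\ot-$.

\begin{Thm}\label{general}
Let $k$ be a commutative ring, $G$ a finite group and $z\in G$. Put
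$\Lambda=\Gamma\times C_G(z)$. For every cycle $\omega$ of
$\cT(r)\ot_\Sigma k_\chi$ or of $\cT^{\mathrm{cyc}}(r)\ot_\Sigma k_\chi$,
$$\omega(\alpha_1,\dots,\alpha_r)_z=N_z/c_\omega
=\sum_{\bx\in\Lambda\backslash X_z}
\bigl(\cores^\Lambda_{\Lambda_\bx}\nu_\bx\bigr)/c_\omega.$$
\end{Thm}

\begin{proof}
Sending all letters to $a_0$ maps $Q^\bullet$ to the constant cosimplicial complex
$Q^0$. By Lemma~\ref{free} this is a homotopy equivalence over $\Gamma$ for each
$n$. Product totalization preserves such quasi-isomorphisms
\cite[Lemma 2.7.3]{Weibel}. Hence both projections
$$\Tot Q^\bullet\to Q^0,\qquad
\Tot(Q^\bullet\ot_\Gamma k_\chi)\to Q^0\ot_\Gamma k_\chi$$
are surjective quasi-isomorphisms. As $Q^0$ is a bounded below complex of free
modules, the first has a $\Gamma$-linear section $\iota$, which induces a section
of the second. So the image of $\omega$ under Lemma~\ref{words} is homologous to
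$\iota(c_\omega)$.

Let $\mathrm{Bar}$ be the unnormalized homogeneous bar resolution of $G$. Define
$$\Psi:Q^0\ot\mathrm{Bar}\to E_z^{\ot r},\qquad
\Psi(q\ot\bb)=\sum_{\bx\in X_z}\iota(q)_n(\bx,\bb)\quad(\bb\in G^{n+1}).$$
This is a chain map lifting $1\mapsto\sum\bx$, and it is $\Lambda$-linear by
\eqref{equiv}. Its source is a free resolution of $k$ over $\Lambda$, so $f\Psi$
represents $N_z$. The component at $z$ of $\mathrm{ev}(\iota(c_\omega))$ is
$f\Psi(c_\omega\ot-)$. This proves the first equality, and the second is
Lemma~\ref{orbits}.
\end{proof}

\begin{Rem}\label{known}
(a) For the cup product, $r=2$, $\Sigma=1$ and $c_\omega$ generates $H_0$. We
recover the formula of \cite{SW} and \cite[Theorem 7.1]{LZ}.

(b) For $\Delta$ we have $\Gamma=\langle\theta\rangle\simeq\Z$, and $c_\omega$ is
represented by $(t_1;a_0,t_1^{-1}a_0)$, which generates $H_1(\Z)$. For $x$ central
in a group $K$, pull $\psi\in H^*(K)$ back along $\Z\times K\to K$,
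$(i,g)\mapsto x^ig$, and let $\partial_x\psi$ be the coefficient of the generator
of $H^1(\Z)$. The theorem says that $\Delta$ preserves each summand and acts on it
by an operator $\Delta_x=\pm\partial_x$, the sign depending only on the degree.
This is \cite[Theorem 8.2]{LZ} in the form of \cite[Theorem 1.1]{BKL}. Recall from
\cite{BKL} that $\partial_x$ is a derivation of square zero and is additive in $x$.

(c) If all $\alpha_j$ lie in $H^*(G)$, only the tuple $(1,\dots,1)$ contributes.
So $H^*(G)$ is closed under all the operations, which extends
\cite[Corollary 8.4]{LZ}; compare \cite{ScW}.
\end{Rem}

We also need the slant product with a torus spanned by twists.

\begin{Lem}\label{torus}
Let $I\subseteq\{1,\dots,r\}$. The slant product of $N_z$ with the fundamental
class of the free abelian group on the $T_i$, $i\in I$, is, up to a sign depending
only on $I$ and the degrees, the component at $z$ of the following class: form the
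product $\alpha_1(\alpha_2(\cdots\alpha_r))$ from the right, and for each $i\in I$
apply $\Delta$ as soon as $i$ factors have been used.
\end{Lem}

\begin{proof}
Since $E_x$ is free over $C_G(x)$, there is a chain map of crossed modules
$D:E\to E\ot E$ lifting $z\mapsto\sum_{xx'=z}x\ot x'$. There is also a homotopy
$h$ of crossed modules from $1$ to $\theta$. Let
$J=(k[T^{\pm1}]\xrightarrow{T-1}k[T^{\pm1}])$, with generators $e_0,e_1$, and
define a chain map $H:J\ot E\to E$ by
$$H(T^le_0\ot v)=\theta^lv,\qquad H(T^le_1\ot v)=\theta^lh(v).$$
By Remark~\ref{known}, composing cocycles with $D$ gives the cup product, and
composing with $h$ gives $\pm\Delta$.

Start from $J^{\ot I}\ot E$. For $i=r,r-1,\dots,1$, first apply $H$ to the $i$-th
copy of $J$ and the last factor $E$ if $i\in I$, and then apply $D$ to the last
factor $E$ if $i>1$. We obtain a chain map $J^{\ot I}\ot E_z\to E_z^{\ot r}$
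lifting $1\mapsto\sum\bx$. Morphisms of crossed modules commute with the twist,
so the $i$-th copy of $T$ corresponds to $T_i$. This map therefore computes the
restriction of $N_z$ to $\langle T_i\mid i\in I\rangle\times C_G(z)$. Evaluating
it on $e_1^{\ot I}$ gives the claim.
\end{proof}

\section{The restricted power formula}

From now on $k$ is a field of characteristic $p$ and $\alpha\in HH^n(kG)$ with
$n\ge1$, where $n$ is odd if $p$ is odd. We take $r=p$, $\Sigma=\Sigma_p$ and all
$\alpha_j=\alpha$. By Theorem~\ref{general} there is a class
$c\in H_{p-1}(B_p,(\F_p)_\sgn)$, depending on $n$ only through a sign, with
\begin{equation}\label{slant}
\xi(\alpha)_z=N_z/c,\qquad\zeta(\alpha)_z=\pm N_z/\beta c,
\end{equation}
where $\beta$ denotes the Bockstein.

Let $\cP$ be $P^{(n-1)/2}$ if $p$ is odd and $Sq^{n-1}$ if $p=2$. We extend $\cP$
and $\beta\cP$ from $\F_p$ to $k$ by Frobenius semilinearity. For
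$\psi\in H^n(K)$, let $\psi^{\wr}\in H^{pn}(\Z/p\times K)$ be the restriction of
its wreath product class. By Steenrod's construction \cite[Chapter VII]{SE}, there
is a generator $e$ of $H_{p-1}(\Z/p,\F_p)$, depending only on $n$, such that
\begin{equation}\label{steenrod}
\psi^\wr/e=\cP\psi,\qquad \psi^\wr/\beta e=\pm\beta\cP\psi\quad(p\text{ odd}).
\end{equation}
We write $\alpha\Delta$ for the operator $\alpha'\mapsto\alpha\,\Delta(\alpha')$.
The following computation will fix all constants.

\begin{Lem}\label{cyclic}
Let $G=\langle g\rangle$ have order $p$ and $k=\F_p$, so that
$HH^*(kG)=kG\ot H^*(G)$. Let $\mu\in H^1(G)$ satisfy $\mu(g)=1$, put
$\eta=\beta\mu$, and let $m\ge0$. Then $\Delta(g^i\mu\eta^m)=-ig^i\eta^m$, and
$$\begin{array}{lll}
\xi(\alpha)=\mu\eta^{pm},&\quad(\alpha\Delta)^{p-1}\alpha=0
&\quad\text{for }\alpha=\mu\eta^m,\\
\xi(\alpha)=0,&\quad(\alpha\Delta)^{p-1}\alpha=-\mu\eta^{pm}
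&\quad\text{for }\alpha=g\mu\eta^m.
\end{array}$$
\end{Lem}

\begin{proof}
Classes of even degree lift to $\Z$, and $G$ has no integral cohomology in odd
degrees. So $\Delta$ vanishes in even degrees. It also vanishes on the summand
$H^*(G)$. By the BV identity, $\eta$ has zero bracket with the generators
$g,\mu,\eta$. Hence the bracket and $\Delta$ are linear over $k[\eta]$.

The class $g^i\mu$ is the derivation $D_i:g^j\mapsto jg^{i+j}$, and
$\Delta(g^i\mu)=-ig^i$ by the definition of $\Delta$. Together with
$(-1)^{p-1}(p-1)!=-1$, this gives the values of $(\alpha\Delta)^{p-1}\alpha$. A
class of odd degree is determined by its bracket with $g$. By \eqref{ad} we have
$[\xi(g^i\mu\eta^m),g]=D_i^p(g)\eta^{pm}$. Finally $D_0^p(g)=g$ and
$D_1^p(g)=p!\,g^{p+1}=0$.
\end{proof}

Write $z=ys^p$ with $y,s\in\langle z\rangle$, where $y$ is a $p$-element and $s$
is $p$-regular. Put
$$C=C_G(z),\qquad L=C_G(y),\qquad C_w=C\cap C_G(w).$$
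Note that $C_L(s^p)=C$. Let $\alpha^L\in HH^n(kL)$ be the class with components
$\res^{C_G(x)}_{C_L(x)}\alpha_x$, $x\in L$. Let $y_0\in\langle y\rangle$ have
order $p$, or put $y_0=1$ if $y=1$. With $\Lambda=B_p\times C$, define
$$R_z(\alpha)=\sum_\bx\cores_{\Lambda_\bx}^\Lambda\nu_\bx,$$
where $\bx$ runs over the $\Lambda$-orbits of those tuples in $X_z$ whose entries
all commute with $y_0$ but do not all commute with $y$.

\begin{Thm}\label{main}
Let $k$ be a field of characteristic $p$ and $G$ a finite group. Let
$\alpha\in HH^n(kG)$, where $n\ge1$ and $n$ is odd if $p$ is odd. For every
$z=ys^p\in G$,
$$\xi(\alpha)_z=\sum_{w}\cores_{C_w}^{C}\cP\res_{C_w}\alpha_{ws}
+\bigl((\alpha^L\Delta)^{p-1}(\alpha^Ly^{-1})\bigr)_{s^p}+R_z(\alpha)/c .$$
Here $w$ runs over the $C$-conjugacy classes of solutions of $w^p=y$, and the
middle term is computed in $HH^*(kL)$. The class $c$ is the unique element of
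$H_{p-1}(B_p,(\F_p)_\sgn)$ which has the same image as $e$ in the homology of
$\Sigma_p$. For odd $p$ we also have, with signs depending only on $p$ and $n$,
$$\zeta(\alpha)_z=\pm\sum_w\cores_{C_w}^C\beta\cP\res_{C_w}\alpha_{ws}
\pm R_z(\alpha)/\beta c.$$
\end{Thm}

\begin{proof}
\emph{The first step.} Expand $N_z$ in \eqref{slant} by Lemma~\ref{orbits}. The
element $y_0$ is central in $B_p\times C$, so tuples not centralized by $y_0$
contribute zero. The tuples with entries in $L$ add up to the total power of
$\alpha^L$ at $z$, because $C_L(z)=C$. The others give $R_z(\alpha)$. All
solutions of $w^p=y$ lie in $L$. We may therefore replace $G$ by $L$, and assume
that $y$ is central and $R_z(\alpha)=0$.

\medskip
\emph{The second step.} Let $\{*\}$ be the one-point crossed set with label
$y^{-1}$. Through $\jmath$, the group $A$ acts on $V^p_z\times\{*\}=V^p_z$. This
extends the action of $B_p\times C$ to a monomial action of $A\times C$. Let $N$
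be its total power, so that $N/c=\xi(\alpha)_z$.

The class $y^{-1}\in HH^0(kG)$ is represented by the augmentation of $E_{y^{-1}}$.
Applying this augmentation to the last factor gives an equivariant chain map
$E^{\ot(p+1)}_{s^p}\to E^{\ot p}_z$, which sends the sum of all tuples of labels
to the sum of all tuples of labels. So $N$ is also the pullback along $\jmath$ of
the total power of $(\alpha,\dots,\alpha,y^{-1})$ at $s^p$.

Let $\ft\in H_{p-1}(A,(\F_p)_\sgn)$ be the class of the torus spanned by the full
twists of the last $i$ strands, $2\le i\le p$. These act as the $T_i$, because
$\theta_{p+1}$ fixes $*$. By Lemma~\ref{torus} we can orient $\ft$, in a way that
depends only on $p$ and $n$, so that
$$N/\ft=\bigl((\alpha\Delta)^{p-1}(\alpha y^{-1})\bigr)_{s^p}.$$

\medskip
\emph{The third step.} The element $\sigma_p^2\theta_p$ multiplies $v_p$ by
$|v_p|y^{-1}$. Then $\sigma_1\cdots\sigma_{p-1}$ moves this entry to the front and
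multiplies it by $|v_1|\cdots|v_{p-1}|$. Since $zy^{-1}=s^p$, we get
$$\rho(v_1,\dots,v_p)=(s^pv_p,v_1,\dots,v_{p-1}).$$
Compose the action with the automorphism
$(\gamma,g)\mapsto(\gamma,gs^{-\ell(\gamma)})$ of $A\times C$. This does not
change $N$. Indeed $s$ is central in $C$ and has order prime to $p$, so all
cohomology is inflated from $A\times C/\langle s\rangle$, where the automorphism
is the identity. In the new action
$$\rho(v_1,\dots,v_p)=(s^{p-1}v_p,s^{-1}v_1,\dots,s^{-1}v_{p-1}),$$
and $\rho^p$ acts trivially. Thus $N$ is inflated from a total power $\bar N$ on
$\bar A\times C$. We regard $e$ as a homology class of $\bar A$ by means of the
subgroup $\langle\rho\rangle\simeq\Z/p$.

\medskip
\emph{The fourth step.} We compute $\bar N/e$ by applying Lemma~\ref{orbits} to
$\Z/p\times C$. Here $\rho$ is central of order $p$, so only its fixed tuples
contribute. These are given by $x_j=s^{1-j}xs^{j-1}$ for some $x\in G$, and then
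$x_1\cdots x_p=(xs^{-1})^ps^p$. Such a tuple lies in $X_z$ exactly when $x=ws$
with $w^p=y$, and its stabilizer is $\Z/p\times C_w$. Identify $E_x$ with
$E_{x_j}$ by means of $s^{1-j}$. Then $\rho$ becomes the cyclic permutation of
$E_x^{\ot p}$, and so $\nu_\bx=(\res_{C_w}\alpha_{ws})^\wr$. By \eqref{steenrod},
\begin{equation}\label{fixed}
\bar N/e=\sum_w\cores_{C_w}^C\cP\res_{C_w}\alpha_{ws}.
\end{equation}
For odd $p$ the same holds with $\beta e$ and $\pm\beta\cP$ in place of $e$ and
$\cP$.

\medskip
\emph{The fifth step.} The classes $c,\ft,e$ do not depend on $G$, and for $p=2$
they do not depend on $n$. So we may test them on the two classes of
Lemma~\ref{cyclic} at $z=1$, with $n=2m+1$. The lemma shows that $c$ and $\ft$ are
linearly independent in $H_{p-1}(A,(\F_p)_\sgn)$. By Lemma~\ref{homology} they
form a basis, and $e=\kappa c+\kappa'\ft$ in the homology of $\bar A$ for some
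$\kappa,\kappa'\in\F_p$. For both test classes, the right hand side of
\eqref{fixed} is $\cP(\mu\eta^m)=\mu\eta^{pm}$. The first class gives $\kappa=1$
and the second gives $\kappa'=-1$. Hence
$$c=e+\ft\quad\text{in }H_{p-1}(\bar A,(\F_p)_\sgn).$$
Taking the slant product with $\bar N$ proves the formula for $\xi$. The class
$\ft$ is integral, so $\beta c=\beta e$, which proves the formula for $\zeta$.
Finally $\ft$ comes from pure braids, so $c$ and $e$ have the same image in the
homology of $\Sigma_p$. This image is nonzero by \eqref{steenrod}, since
$\psi^\wr$ is restricted from $\Sigma_p\times K$. It determines $c$ by
Lemma~\ref{homology}.
\end{proof}

\begin{Cor}\label{closed}
If $C_G(y_0)=C_G(y)$, for instance if $y$ is central or $y^p=1$, then
$$\xi(\alpha)_z=\sum_{w}\cores_{C_w}^{C}\cP\res_{C_w}\alpha_{ws}
+\bigl((\alpha^L\Delta)^{p-1}(\alpha^Ly^{-1})\bigr)_{s^p}.$$
This holds for every $z$ when the Sylow $p$-subgroups of $G$ have exponent $p$.
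\end{Cor}

\begin{proof}
The sum defining $R_z(\alpha)$ is empty.
\end{proof}

\begin{Cor}\label{central}
Let $x$ be central in $G$ and $\psi\in H^n(G)$. Then
$$\xi(i_x\psi)=i_{x^p}\bigl(\cP\psi-\psi\,(\Delta_x\psi)^{p-1}\bigr).$$
\end{Cor}

\begin{proof}
Only the tuple $(x,\dots,x)$ contributes, so only $z=x^p$ occurs. Then $s$ is the
$p$-regular part of $x$, and the sum over $w$ reduces to $\cP\psi$. By
Lemma~\ref{cyclic}, the sign in Remark~\ref{known}(b) is the same in all odd
degrees. As $y$ is the $p$-th power of a central element, $\Delta_y=0$. Put
$\psi'=\Delta_x\psi$ and $\alpha=i_x\psi$. We obtain
$\Delta_{x^jy^{-1}}(\psi\psi'^{\,j-1})=j\psi'^{\,j}$, and by induction
$$(\alpha\Delta)^j(\alpha y^{-1})=j!\;i_{x^{j+1}y^{-1}}(\psi\psi'^{\,j}).$$
Now take $j=p-1$.
\end{proof}

\begin{Rem}
For $x=1$ the corollary says that $\xi$ is a Steenrod operation on $H^*(G)$. This
case is known, since braces restrict there to the usual operations on simplicial
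cochains \cite{MS,Tour}. For abelian $G$ and $n=1$, Theorem~\ref{main} reduces to
the classical identity
$D^p(g)g^{-1}=(D(g)g^{-1})^p+D^{p-1}(D(g)g^{-1})$ for logarithmic derivatives.
\end{Rem}

\section{Another formula in characteristic two}

Let $p=2$, $z\in G$ and $C=C_G(z)$. Let $\widehat C$ be the group of order $2|C|$
obtained by adjoining to $C$ a central element $\tau$ with $\tau^2=z$. It acts on
the pairs $(x,x')$ with $xx'=z$, the group $C$ by conjugation and $\tau$ by
$\tau(x,x')=(zx'z^{-1},x)$. The stabilizer $S$ of a pair contains
$H=C_G(x)\cap C_G(x')$ with index one or two. With $\norm$ denoting the Evens
norm, put
$$\nu(x,x')=\begin{cases}
(\res_H\alpha_x)(\res_H\alpha_{x'})&\text{if }S=H,\\
\norm_H^S(\res_H\alpha_x)&\text{if }S\ne H.\end{cases}$$

\begin{Thm}\label{two}
Let $k$ be a field of characteristic two and $G$ a finite group. For all
$\alpha\in HH^n(kG)$ and all $z\in G$,
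$$\xi(\alpha)_z=(\alpha\,\Delta\alpha)_z
+\sum_{(x,x')}\res^{\widehat C}_C\,\Delta_\tau\cores_S^{\widehat C}\nu(x,x'),$$
where the sum runs over the $\widehat C$-orbits of pairs with product $z$.
\end{Thm}

\begin{proof}
The component without variables of $\varphi_1\circ\varphi_2$ is
$\varphi_1(\varphi_2())$. Its word is $((t_1;a_0,t_2a_0),(t_2;a_0))$, whose
boundary is $\sigma_1*v-v$ for the vertex $v=((t_1;a_0),(t_2;a_0))$. Hence
$c=[\sigma_1]$. In $H_1(RB_2,\F_2)$ we have
$[\sigma_1]=[\theta_2]+[\sigma_1\theta_2]$, and
$N_z/[\theta_2]=(\alpha\,\Delta\alpha)_z$ by Lemma~\ref{torus}.

The element $\sigma_1\theta_2$ acts on $V_z^2$ by $(v_1,v_2)\mapsto(zv_2,v_1)$, so
its square acts as $z$. Thus $\langle\sigma_1\theta_2\rangle\times C$ acts through
$\widehat C$, with $\sigma_1\theta_2\mapsto\tau$. Let $\widehat N$ be the total
power for $\widehat C$. Remark~\ref{known}(b) gives
$N_z/[\sigma_1\theta_2]=\res^{\widehat C}_C\Delta_\tau\widehat N$. Now expand
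$\widehat N$ by Lemma~\ref{orbits}. If $S=H$, the class $\nu_\bx$ is the product
of the two restrictions. Otherwise $S$ interchanges the two factors of $E_\bx$, so
$E_\bx$ is tensor induced from the $H$-complex $E_x$. Then $\nu_\bx$ is the Evens
norm of $\res_H\alpha_x$, by the definition of the norm.
\end{proof}

\section{Two examples}

We first take $G=S_3$ and $k=\F_3$, whose BV structure is studied in
\cite[Section 9]{LZ}. Let $g$ have order $3$, and let $\mu,\eta$ be as in
Lemma~\ref{cyclic}. A transposition changes the sign of both $\mu$ and $\eta$, and
$H^*(S_3)$ is the ring of invariants. So $HH^{2m+1}(kG)$ has a basis consisting of
$Y_m=i_g(\mu\eta^m)$ and, when $m$ is odd, $U_m=i_1(\mu\eta^m)$. We claim that
$$\xi(U_m)=U_{3m},\qquad \xi(Y_m)=(-1)^mY_{3m}.$$
With the bracket and Jacobson's formula for the power of a sum, this determines
$\xi$.

The first equality is Corollary~\ref{central}. For the second we use
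Corollary~\ref{closed} and omit the powers of $\eta$. Take $z=g$, which has no
cube root. Then $L=\langle g\rangle$ and $Y_m^L=(g+\epsilon g^2)\mu$ with
$\epsilon=(-1)^{m+1}$. The operator $Y_m^L\Delta$ acts by
$$Y_m^Lg^{-1}=(1+\epsilon g)\mu\longmapsto-(1+\epsilon g^2)\mu
\longmapsto-\epsilon(1+\epsilon g)\mu,$$
so $\xi(Y_m)_g=(-1)^m\mu$. The component at $z=1$ lies in a zero group if $m$ is
even. If $m$ is odd we compute it after restriction to $\langle g\rangle$. The
Steenrod term is $2\mu$. The BV term is $-2\mu$, as one sees from
$$(g+g^2)\mu\longmapsto(g-g^2)\mu\longmapsto-(2+g+g^2)\mu.$$
So this component vanishes. The centralizer of a transposition has no cohomology
in positive degrees, and the claim follows.

\medskip
The second example shows that the hypothesis of Corollary~\ref{closed} cannot be
removed.

\begin{Prop}\label{sharp}
For every prime $p$ there are a group $G$ of order $p^4$, an element $z$ of order
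$p^2$ and a class $\alpha\in HH^1(kG)$ such that $\alpha^L=0$ and
$\xi(\alpha)_z\ne0$. Thus the first two terms in Theorem~\ref{main} vanish and the
third does not.
\end{Prop}

\begin{proof}
Let $M=\langle z,t\mid z^{p^2}=t^p=1,\ tzt^{-1}=z^{1+p}\rangle$. Its centre is
$Z=\langle z^p\rangle$, and its noncentral conjugacy classes are cosets of $Z$.
Let $K_j$ be the sum of the elements of $zt^jZ$. Then $K_iK_j=0$. Define
$\psi\in H^1(C_M(t))$ by $\psi(t)=0$ and $\psi(z^p)=1$, and let $D_0$ be a
derivation of $kM$ representing $i_t\psi$. Since $\psi(t)=0$, we have
$\Delta(i_t\psi)=0$.

Let $1\le j\le p-1$ and $h=zt^{j+1}$. Then $h^p=z^p$ and $C_M(h)=\langle h\rangle$.
The pairs in $tZ\times zt^jZ$ with product $h$ form a single orbit under
$\langle h\rangle$, with stabilizer $Z$. By the product formula,
$$(i_t\psi)K_j=i_h\bigl(\cores_Z^{\langle h\rangle}\res_Z\psi\bigr).$$
This transfer takes the value $\psi(h^p)=1$ on $h$. The BV identity now gives
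$D_0(K_j)=[i_t\psi,K_j]=\pm K_{j+1}$.

Put $G=M\times\langle d\rangle$ with $d$ of order $p$. Extend $D_0$ to a
derivation $D$ of $kG$ by $D(d)=K_1d$, and let $\alpha$ be its class. The
components of $\alpha$ vanish outside $tZ\cup ztZ$. This set does not meet
$L=\langle z,d\rangle$, so $\alpha^L=0$. Since $K_iK_j=0$, induction gives
$D^j(d)=\pm K_jd$ for $1\le j\le p$. The homomorphism $\xi(\alpha)_z$ sends $d$ to
the coefficient of $zd$ in $D^p(d)$, which is $\pm1$.
\end{proof}

\end{document}
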